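\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cnot}{C_0^{\infty}(\R^n)}
\newcommand{\Lnot}{L_0^{1,p}(\R^n)}
\newcommand{\w}{\mathbf{W}_{1,p}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\allowdisplaybreaks

\begin{document}

\title[Finite energy solutions: an elementary proof]{An elementary proof of the
criterion for\\ finite energy solutions of quasilinear equations\\ with
sub-natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Verbitsky showed that the equation $-\Delta_p u=\sigma\,u^q$ in $\R^n$,
with $0<q<p-1$ and a measure $\sigma\ge0$, has a nontrivial finite energy
solution exactly when a certain power of the Wolff potential of $\sigma$ is
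$\sigma$-integrable, and that this solution is unique. We give a short proof
from textbook facts. Necessity of the Wolff condition is obtained with an
explicit test function, a maximum of radial functions. Sufficiency follows from
a Hardy inequality, which we derive directly from the Hardy--Littlewood maximal
theorem. Neither implication uses Wolff's inequality, pointwise potential
estimates, or the theory of $p$-superharmonic functions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $1<p<\infty$ and $0<q<p-1$, and let $\sigma\neq0$ be a nonnegative locally
finite Borel measure on $\R^n$. We consider the equation
\begin{equation}\label{eq1}
-\Delta_p u=\sigma\,u^q\quad\text{in }\R^n,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. By a
\textit{finite energy solution} we mean a nonnegative function
$u\in\Lnot\cap L^q_{\rm loc}(\R^n,d\sigma)$ such that
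\begin{equation}\label{weak}
\int_{\R^n}|\nabla u|^{p-2}\nabla u\cdot\nabla\vp\,dx
=\int_{\R^n}u^q\vp\,d\sigma,\qquad\vp\in\Cnot .
\end{equation}
The homogeneous Sobolev space $\Lnot$ and the pointwise values of $u$ are
discussed in Sec.~\ref{preli}. The energy functional of the problem is
\begin{equation}\label{functional}
J[f]=\frac1p\int_{\R^n}|\nabla f|^p\,dx
-\frac1{1+q}\int_{\R^n}|f|^{1+q}\,d\sigma .
\end{equation}

For $p=2$, Brezis and Kamin \cite{BK} determined when \eqref{eq1} has a bounded
positive solution. The finite energy problem was solved for all $p$ by Cao and
Verbitsky \cite{CV1}, in terms of the Wolff potential \cite{HW}
\[
\w\sigma(x)=\int_0^\infty
\Big(\frac{\sigma(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}{t},
\]
where $B(x,t)$ is the open ball with center $x$ and radius $t$. The purpose of
this paper is to give a simpler proof of their result.

\begin{theorem*}[Cao and Verbitsky]
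Let $q$ and $\sigma$ be as above. If $1<p<n$, then \eqref{eq1} has a nontrivial
finite energy solution if and only if
\begin{equation}\label{wolff}
\int_{\R^n}(\w\sigma)^{\frac{(1+q)(p-1)}{p-1-q}}\,d\sigma<\infty,
\end{equation}
and it has at most one. If $p\ge n$, the only finite energy solution is $u=0$.
\end{theorem*}

In \cite{CV1} the condition is also written as
$U\in L^{\frac{(1+q)(p-1)}{p-1-q}}(\R^n,d\sigma)$, where $U$ is a
$p$-superharmonic solution of $-\Delta_pU=\sigma$ with $\inf_{\R^n}U=0$. As
there, this is a restatement of \eqref{wolff} by two known results for $1<p<n$.
Such a $U$ exists exactly when $\w\sigma\not\equiv\infty$ \cite{PV}, and every
such $U$ satisfies the Kilpel\"ainen--Mal\'y estimates \cite{KM}
\begin{equation}\label{KM}
K^{-1}\,\w\sigma\le U\le K\,\w\sigma\quad\text{on }\R^n,\qquad K=K(n,p).
\end{equation}
We make no other use of these results.

The proof in \cite{CV1} solves an auxiliary integral equation by iteration, and
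then constructs a minimal solution of \eqref{eq1} by a second iteration.
Uniqueness is deduced from minimality and convexity. That argument rests on
\eqref{KM}, Wolff's inequality \cite{HW}, the weak continuity theorem of
Trudinger and Wang \cite{TW}, and a lower bound for supersolutions from
\cite{CV2}. Seesanea and Verbitsky \cite{SV} extended the method to
inhomogeneous equations.

The work closest to ours is that of Hara \cite{H1}, \cite{H2}, who treats
bounded domains with $U$ in place of $\w\sigma$. He applies Picone's inequality
to $U$ and uses powers of $U$ as test functions; for Lebesgue measure see also
Brasco and Ruffini \cite{BR}. These computations are short, but $U$ must first
be constructed. In \cite{H1} this involves an approximation theorem for
measures, a comparison principle, and weak continuity. To arrive at
\eqref{wolff} along this route one still needs both estimates in \eqref{KM}.

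We work with $\w\sigma$ directly. Apart from basic properties of Sobolev
functions, our proof of the Theorem uses only the Hardy--Littlewood maximal
theorem and the strong minimum principle. It passes through the trace inequality
\begin{equation}\label{trace}
\|\vp\|_{L^{1+q}(d\sigma)}\le A\,\|\nabla\vp\|_{L^p},\qquad\vp\in\Cnot,
\end{equation}
and the Hardy inequality
\begin{equation}\label{hardy}
\int_{\R^n}\frac{|\vp|^p}{(\w\sigma)^{p-1}}\,d\sigma
\le C\int_{\R^n}|\nabla\vp|^p\,dx,\qquad\vp\in\Cnot .
\end{equation}
The equivalence of \eqref{trace} and \eqref{wolff} is due to Cascante, Ortega
and Verbitsky \cite{COV}. Inequality \eqref{hardy}, and its use in proving
\eqref{trace}, go back to Verbitsky \cite{V}. Those papers build on Wolff's
inequality, and we do not assume their results. Our contribution is a direct
proof of each (Lemmas~\ref{testlemma} and \ref{hardylemma}); we have not found
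these two proofs in the literature. On a tree, \eqref{hardy} amounts to
H\"older's inequality along a path followed by Fubini's theorem (see
\cite[Sec.~2]{Ka}). In $\R^n$ we combine these steps with the level sets of a
maximal function, a classical device (cf.\ \cite{St}, \cite{MW}). The remaining
ideas are standard: Picone's inequality \cite{AH}, minimization of $J$, and the
uniqueness argument of Brezis and Oswald \cite{BO} and D\'{\i}az and Sa\'a
\cite{DS}.

The paper is arranged as follows. Sec.~\ref{preli} fixes notation and states the
facts that we quote. In Sec.~\ref{energy} we dispose of the case $p\ge n$ and
prove that \eqref{wolff} is necessary and sufficient. Uniqueness is proved in
Sec.~\ref{unique}.

\section{Preliminaries}\label{preli}

Integrals with no indicated domain are over $\R^n$, and $|E|$ is the Lebesgue
measure of $E$. Constants $c,C>0$ depend only on $n$, $p$ and $q$. We set
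\[
r=1+q\in(1,p),\qquad\gamma=\frac{p-1}{p-r}>1,\qquad s=\gamma r .
\]
Thus $s$ is the exponent in \eqref{wolff}, and $(\gamma-1)p=s-1$. We also write
\[
b(x,t)=\Big(\frac{\sigma(B(x,t))}{t^{n-1}}\Big)^{\frac1{p-1}},\qquad
W_t(x)=\int_t^\infty b(x,\tau)\,d\tau,\qquad W=W_0=\w\sigma .
\]
Since balls are open, $b(\cdot,t)$ is lower semicontinuous, and so is $W_t$ by
Fatou's lemma. Since $\sigma\ne0$, we have $W>0$ everywhere.

The space $\Lnot$ consists of those $f\in W^{1,p}_{\rm loc}(\R^n)$ for which
$\nabla\vp_j\to\nabla f$ in $L^p$ for some $\vp_j\in\Cnot$. For $p<n$ the
additive constant is fixed by requiring $f\in L^{\frac{np}{n-p}}(\R^n)$. In that
case $\Lnot$ is a reflexive Banach space with norm $\|\nabla f\|_{L^p}$,
continuously embedded in $W^{1,p}_{\rm loc}(\R^n)$. It contains all compactly
supported $W^{1,p}$ functions, and together with $f$ it contains $|f|$, with the
same norm.

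Let $p<n$. The capacity of a compact set $F$ is
\[
\operatorname{cap}_p(F)=\inf\big\{\|\nabla\vp\|_{L^p}^p:\
\vp\in\Cnot,\ \vp\ge1\text{ on }F\big\},
\]
and ``q.e.'' means outside a Borel set all of whose compact subsets have
capacity zero. Each $f\in\Lnot$ is identified with its quasicontinuous
representative, which is unique q.e.\ and equals q.e.\ the limit of the means of
$f$ over $B(x,t)$ as $t\to0$. If $\vp_j\in\Cnot$ and $\vp_j\to f$ in $\Lnot$,
then a subsequence converges to $f$ q.e. For these facts see \cite[Ch.~4]{HKM}
and \cite[Ch.~2]{MZ}.

A priori $\sigma$ may charge sets of capacity zero, so a solution has to be
defined at every point. (Otherwise one could add a point mass to $\sigma$ and
declare $u=0$ at that point.) For any $p$, we ask only that the chosen Borel
representative also satisfy
\begin{equation}\label{rep}
u(x)\ge\lim_{t\to0}\ \operatorname*{ess\,inf}_{B(x,t)}u,\qquad x\in\R^n .
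\end{equation}
The $p$-superharmonic representative used in \cite{CV1} satisfies \eqref{rep}
with equality. The upper limit of the means of $u$ over $B(x,t)$ as $t\to0$ is
another admissible choice.

We quote two classical theorems. The first is the Hardy--Littlewood maximal
theorem \cite[Ch.~I]{St}.

\begin{theorem}\label{maximal}
Let $Mg(x)$ be the supremum of the means of $|g|$, with respect to Lebesgue
measure, over all open balls containing $x$. Then
$\|Mg\|_{L^p}\le C\|g\|_{L^p}$ for $1<p<\infty$.
\end{theorem}

The second is the strong minimum principle, in the form given by the weak
Harnack inequality \cite[Ch.~3]{HKM}.

\begin{theorem}\label{minimum}
Suppose that $u\in W^{1,p}_{\rm loc}(\R^n)$, $u\ge0$, and $-\Delta_pu\ge0$ in
the sense of distributions. Then either $u=0$ a.e., or
$\operatorname{ess\,inf}_Bu>0$ for every ball $B$.
\end{theorem}

The next lemma lets us pass from smooth functions to $\Lnot$.

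\begin{lemma}\label{extend}
Let $1<p<n$ and $m\ge1$. Let $\mu\ge0$ be a Borel measure such that
$\|f\|_{L^m(d\mu)}\le A\|\nabla f\|_{L^p}$ for all $f\in\Cnot$. Then $\mu$
vanishes on sets of capacity zero, and the inequality holds for all
$f\in\Lnot$.
\end{lemma}

\begin{proof}
For compact $F$ we have $\mu(F)^{1/m}\le A\operatorname{cap}_p(F)^{1/p}$. So
$\mu$ is locally finite, hence inner regular, and the first claim follows. For
the second, take $\vp_j\in\Cnot$ converging to $f$ in $\Lnot$ and q.e., and
apply Fatou's lemma.
\end{proof}

Finally, if $0<h<\infty$ $d\sigma$-a.e., then H\"older's inequality gives
\begin{equation}\label{holder}
\int|f|^r\,d\sigma\le\Big(\int|f|^p\,h^{r-p}\,d\sigma\Big)^{\frac rp}
\Big(\int h^r\,d\sigma\Big)^{1-\frac rp}.
\end{equation}
We will take $h=u$ for necessity and $h=W^\gamma$ for sufficiency.

\section{Existence of finite energy solutions}\label{energy}

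Suppose first that $p\ge n$ and that $u$ is a finite energy solution. Fix a
nonnegative $\eta\in\Cnot$ equal to $1$ on $B(0,1)$. Testing \eqref{weak} with
$\eta(x/R)$ gives
\[
\int_{B(0,R)}u^q\,d\sigma\le R^{\frac np-1}\,\|\nabla\eta\|_{L^p}
\Big(\int_{|x|\ge R}|\nabla u|^p\,dx\Big)^{\frac{p-1}p}\to0
\quad\text{as }R\to\infty .
\]
Hence $u=0$ $d\sigma$-a.e. Letting $\nabla\vp\to\nabla u$ in \eqref{weak}, we
get $\nabla u=0$, so $u$ equals a constant a.e. By \eqref{rep}, $u$ is nowhere
smaller than this constant, which must therefore be zero because $\sigma\neq0$.

From now on $1<p<n$. The first two lemmas show that \eqref{wolff} is necessary.

\begin{lemma}\label{picone}
Let $u$ be a nontrivial finite energy solution. Then $u>0$ everywhere,
\eqref{weak} holds for all $\vp\in\Lnot$, and
\begin{gather}
\int u^r\,d\sigma=\int|\nabla u|^p\,dx,\label{identity}\\
\int|f|^p\,u^{r-p}\,d\sigma\le\int|\nabla f|^p\,dx,\qquad f\in\Lnot .
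\label{hardyu}
\end{gather}
In particular, \eqref{trace} holds for some $A<\infty$.
\end{lemma}

\begin{proof}
By mollification, \eqref{weak} holds for compactly supported Lipschitz
functions. Testing it with $|\vp|$, where $\vp\in\Cnot$, we get
\[
\int|\vp|\,u^q\,d\sigma\le\|\nabla u\|_{L^p}^{p-1}\,\|\nabla\vp\|_{L^p}.
\]
By Lemma~\ref{extend}, both sides of \eqref{weak} are bounded linear functionals
on $\Lnot$, so they agree on this space. The choice $\vp=u$ gives
\eqref{identity}.

By Theorem~\ref{minimum} and \eqref{rep}, $u$ has a positive lower bound on each
ball. So for $f\in\Cnot$ the function $\psi=|f|^pu^{1-p}$ is quasicontinuous and
belongs to $\Lnot$. With $\xi=|f|\,|\nabla u|/u$, Young's inequality gives
Picone's inequality
\[
|\nabla u|^{p-2}\nabla u\cdot\nabla\psi
\le p\,\xi^{p-1}|\nabla f|-(p-1)\,\xi^p\le|\nabla f|^p .
\]
Testing \eqref{weak} with $\psi$ proves \eqref{hardyu} for $f\in\Cnot$, and
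Lemma~\ref{extend} extends it to $\Lnot$. Now \eqref{trace} follows from
\eqref{holder} with $h=u$.
\end{proof}

We would like to insert $W^\gamma$ into \eqref{trace}. We use instead a majorant
built from radial functions by taking maxima, since a common bound for the
gradients of several functions also bounds the gradient of their maximum.

\begin{lemma}\label{testlemma}
If \eqref{trace} holds, then $\int W^s\,d\sigma\le C\,A^{\frac{rp}{p-r}}$.
\end{lemma}

\begin{proof}
The restrictions of $\sigma$ to balls also satisfy \eqref{trace}. By monotone
convergence, we may therefore assume that $\sigma$ is finite, and it suffices to
estimate $I=\int W_\ve^s\,d\sigma$ for fixed $\ve>0$. Since
\[
W_t(x)\le C\big(\sigma(\R^n)\,t^{p-n}\big)^{\frac1{p-1}},
\]
we have $I<\infty$. For $x\in\R^n$ define
\[
f_x(y)=\big(W_{\max(\ve,|x-y|)}(x)\big)^\gamma,\qquad y\in\R^n .
\]
This is a Lipschitz function of $y$ which tends to zero at infinity. We claim
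that $|\nabla f_x|^p\le C\,G$ a.e., where
\[
G(y)=\int W_\ve(z)^{s-1}\int_{\max(\ve,|y-z|)}^\infty
b(z,\tau)\,\frac{d\tau}{\tau^n}\,d\sigma(z).
\]
Note that $G$ does not depend on $x$, and that $\int G\,dy=|B(0,1)|\,I$ by
Fubini's theorem.

The gradient of $f_x$ vanishes in $B(x,\ve)$. For a.e.\ $y$ with $t=|x-y|>\ve$,
\begin{equation}\label{gradient}
\begin{split}
|\nabla f_x(y)|^p&=\gamma^p\,W_t(x)^{s-1}\,b(x,t)^p\\
&=\gamma^p\int_{B(x,t)}W_t(x)^{s-1}\,\frac{b(x,t)}{t^{n-1}}\,d\sigma(z).
\end{split}
\end{equation}
Let $z\in B(x,t)$. Then $B(x,\tau)\subset B(z,2\tau)$ for all $\tau\ge t$. Hence
\[
W_t(x)\le C\,W_{2t}(z)\le C\,W_\ve(z),
\]
and
\[
\int_{2t}^\infty b(z,\tau)\,\frac{d\tau}{\tau^n}
\ge\sigma(B(x,t))^{\frac1{p-1}}\int_{2t}^\infty\tau^{-\frac{n-1}{p-1}-n}\,d\tau
=c\,\frac{b(x,t)}{t^{n-1}} .
\]
Since $2t\ge\max(\ve,|y-z|)$, inserting these two bounds into \eqref{gradient}
proves the claim.

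Let $\{x_j\}$ be dense in $\R^n$, and put
\[
\vp_N=\Big(\max_{j\le N}f_{x_j}-\frac1N\Big)^+ .
\]
Each $\vp_N$ is Lipschitz with compact support, and $|\nabla\vp_N|^p\le C\,G$
a.e. The sequence $\vp_N$ increases to $\sup_jf_{x_j}$. This supremum is at
least $W_\ve^\gamma$ everywhere, because $f_{x_j}(y)=W_\ve(x_j)^\gamma$ when
$|x_j-y|<\ve$, and $W_\ve$ is lower semicontinuous. By Lemma~\ref{extend} we may
apply \eqref{trace} to $\vp_N$, and so
\[
I\le\lim_{N\to\infty}\int\vp_N^r\,d\sigma\le A^r\,(C\,I)^{\frac rp}.
\]
As $I<\infty$ and $r<p$, this yields $I\le C\,A^{\frac{rp}{p-r}}$.
\end{proof}

We turn to sufficiency. In the next lemma \eqref{wolff} is not assumed, and
$W^{1-p}=0$ where $W=\infty$.

\begin{lemma}\label{hardylemma}
Inequality \eqref{hardy} holds with a constant $C=C(n,p)$.
\end{lemma}

\begin{proof}
Let $\vp\in\Cnot$, and let $a(x,t)$ be the mean of $|\nabla\vp|$ over $B(x,t)$.
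The mean of $\vp(x+tz)$ over $z\in B(0,1)$ equals $\vp(x)$ at $t=0$ and tends to
zero as $t\to\infty$. Its derivative in $t$ is at most $a(x,t)$ in absolute
value. Therefore
\[
|\vp(x)|\le\int_0^\infty a(x,t)\,dt .
\]

Only the set $E=\{x\in\operatorname{supp}\sigma:W(x)<\infty\}$ contributes to
the left side of \eqref{hardy}. For $x\in E$ put
\[
k(x,t)=\int_t^\infty b(x,\tau)\,\frac{d\tau}\tau .
\]
This function is nonincreasing in $t$, and $\int_0^\infty k(x,t)\,dt=W(x)$.
Since $\sigma(B(x,\tau))$ is nondecreasing in $\tau$, we also have
$k(x,t)\ge\frac{p-1}{n-1}\,b(x,t)>0$. It follows that, for $R>0$,
\begin{equation}\label{kbound}
\int_0^Rk(x,t)^{1-p}\,dt\le R\,k(x,R)^{1-p}\le\frac{C\,R^n}{\sigma(B(x,R))}.
\end{equation}
By H\"older's inequality in $t$,
\[
|\vp(x)|^p\le W(x)^{p-1}\int_0^\infty a(x,t)^p\,k(x,t)^{1-p}\,dt .
\]
Writing $a^p=\int_0^ap\lambda^{p-1}d\lambda$ and using Fubini's theorem, we get
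\begin{equation}\label{layer}
\int|\vp|^p\,W^{1-p}\,d\sigma\le\int_0^\infty p\lambda^{p-1}S(\lambda)\,d\lambda,
\end{equation}
where
\[
S(\lambda)=\int_E\int_{\{t:\,a(x,t)>\lambda\}}k(x,t)^{1-p}\,dt\,d\sigma(x).
\]

Fix $\lambda>0$. The set $\Omega=\{M|\nabla\vp|>\lambda\}$ is open and has
finite Lebesgue measure. We show that $S(\lambda)\le C|\Omega|$. Let
$\rho(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$. If $a(x,t)>\lambda$, then
$B(x,t)\subset\Omega$, so $x\in\Omega$ and $t\le\rho(x)$. Hence, by
\eqref{kbound},
\[
S(\lambda)\le C\int_{E\cap\Omega}
\frac{|B(x,\rho(x)/3)|}{\sigma(B(x,\rho(x)))}\,d\sigma(x).
\]
If $y\in B(x,\rho(x)/3)$, then $\frac23\rho(x)<\rho(y)<\frac43\rho(x)$. Thus
$y\in\Omega$, and the ball $B_y=B(y,\rho(y)/2)$ satisfies
$x\in B_y\subset B(x,\rho(x))$. Writing the numerator as an integral in $y$ and
changing the order of integration, we obtain
\[
S(\lambda)\le C\int_\Omega\int_{E\cap B_y}\frac{d\sigma(x)}{\sigma(B_y)}\,dy
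\le C\,|\Omega| .
\]
So the right side of \eqref{layer} is at most $C\int(M|\nabla\vp|)^p\,dx$, and
Theorem~\ref{maximal} completes the proof.
\end{proof}

A solution can now be found by minimizing \eqref{functional}.

\begin{theorem}\label{existence}
If \eqref{wolff} holds, then \eqref{eq1} has a nontrivial finite energy
solution.
\end{theorem}

\begin{proof}
Let $h=W^\gamma$. Then $h>0$, $h\in L^r(d\sigma)$ by \eqref{wolff}, and
$h^{r-p}=W^{1-p}$. By Lemma~\ref{hardylemma}, \eqref{holder} and
Lemma~\ref{extend}, $\sigma$ vanishes on sets of capacity zero, and both
\eqref{hardy} and \eqref{trace} hold on all of $\Lnot$. Since $r<p$, the
functional $J$ is coercive and bounded below on $\Lnot$. Its infimum is
negative, because $J[t\vp]<0$ for small $t>0$ whenever $\int|\vp|^rd\sigma>0$.

As $J[|f|]=J[f]$, there is a minimizing sequence $u_j\ge0$, and we may assume
that it converges weakly in $\Lnot$ to some $u\ge0$. The functions
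$g_j=|u_j-u|$ are bounded in $\Lnot$ and tend to zero in $L^p_{\rm loc}(\R^n)$
by Rellich's theorem. Hence $g_j\to0$ weakly in $\Lnot$. Since
$h^q\in L^{r/(r-1)}(d\sigma)$, the linear functional
$f\mapsto\int f\,h^q\,d\sigma$ is bounded on $\Lnot$ by \eqref{trace}. Therefore
$\int g_j\,h^q\,d\sigma\to0$. By H\"older's inequality,
\[
\int g_j^r\,d\sigma\le\Big(\int g_j\,h^q\,d\sigma\Big)^{\frac{p-r}{p-1}}
\Big(\int g_j^p\,h^{r-p}\,d\sigma\Big)^{\frac q{p-1}},
\]
and the last factor is bounded by \eqref{hardy}. Thus $u_j\to u$ in
$L^r(d\sigma)$.

The norm of $\Lnot$ is weakly lower semicontinuous, so $u$ minimizes $J$. In
particular $J[u]<0$, and $u\neq0$. Choose a nonnegative quasicontinuous
representative satisfying \eqref{rep}. Then
$u\in L^r(d\sigma)\subset L^q_{\rm loc}(d\sigma)$. Since $p,r>1$, the function
$t\mapsto J[u+t\vp]$ is differentiable for $\vp\in\Cnot$, and the vanishing of
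its derivative at $t=0$ is \eqref{weak}.
\end{proof}

Lemmas~\ref{picone} and \ref{testlemma} and Theorem~\ref{existence} together
give the existence criterion in the Theorem.

\section{Uniqueness}\label{unique}

The remaining assertion follows by applying \eqref{hardyu} to two solutions in
both orders, in the manner of \cite{BO} and \cite{DS}.

\begin{theorem}
Let $1<p<n$. Then \eqref{eq1} has at most one nontrivial finite energy solution.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be two such solutions. By Lemma~\ref{picone}, both are positive
and finite $d\sigma$-a.e., and
\[
\int v^p\,u^{r-p}\,d\sigma\le\int|\nabla v|^p\,dx=\int v^r\,d\sigma<\infty .
\]
The same holds with $u$ and $v$ interchanged. Adding the two inequalities gives
\[
\int(u^p-v^p)\,(v^{r-p}-u^{r-p})\,d\sigma\le0 .
\]
Since $r<p$, the integrand is positive wherever $u\ne v$. Hence $u=v$
$d\sigma$-a.e. Now test the equations for $u$ and $v$ with $u-v$, as
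Lemma~\ref{picone} permits, and subtract:
\[
\int\big(|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v\big)
\cdot(\nabla u-\nabla v)\,dx=0 .
\]
This integrand is positive wherever $\nabla u\neq\nabla v$. Thus $u=v$ in
$\Lnot$, and hence q.e.
\end{proof}

\end{document}
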